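\documentclass{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks, citecolor=blue, linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Cp}{\mathbb C^+}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Optimal bounds for indefinite Sturm-Liouville operators]{Optimal spectral bounds for singular indefinite Sturm-Liouville operators with real $L^1$--potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine exactly which non-real numbers $\lambda$ occur as eigenvalues of
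$$A=\sgn(\cdot)\bigl(-\tfrac{d^2}{dx^2}+q\bigr)$$
when the real potential $q$ runs through a ball in $L^1(\R)$. In particular,
$$|\lambda|<\tfrac12\|q\|_{L^1}^2 .$$
We also solve the corresponding problem in which only the negative part $q_-$ is constrained, and obtain
$$|\Im\lambda|<\tfrac12\coth^2\bigl(\tfrac\pi2\bigr)\|q_-\|_{L^1}^2,\qquad
|\lambda|<\tfrac14\bigl(1+\omega^{-1}\bigr)^2\|q_-\|_{L^1}^2,$$
where $\omega+\log\omega=\pi-1$. All three constants are best possible.
\end{abstract}
\maketitle

\section{Introduction}

This paper gives the optimal enclosures for the non-real eigenvalues of the operator
\begin{equation*}
\begin{split}
 Af &= \sgn(\cdot)\bigl(-f''+qf\bigr),\\
 \operatorname{dom} A&=\bigl\{f\in L^2(\R): f,f'\in AC(\R),\ -f''+qf\in L^2(\R)\bigr\},
\end{split}
\end{equation*}
in terms of $\|q\|_{L^1}$ and in terms of $\|q_-\|_{L^1}$. Here $q\in L^1(\R)$ is real, $q_\pm=\max\{0,\pm q\}$, and $AC(\R)$ denotes the locally absolutely continuous functions.

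The operator $A$ is self-adjoint in the Krein space with inner product $(\sgn\cdot,\cdot)$. Its essential spectrum is $\R$, and off the real axis it can only have isolated eigenvalues, which come in conjugate pairs; see \cite{BP10,KT09}. For estimates of non-real eigenvalues on finite intervals we refer to \cite{BCPQ14,QXC16}, and for $L^p$-potentials on the line to \cite{BPT13,BST19,CI21,P23}. For integrable potentials Behrndt, Schmitz and Trunk \cite{BST18} proved that every non-real eigenvalue satisfies
\begin{equation}\label{old1}
|\lambda|\le\|q\|_{L^1}^2
\end{equation}
and
\begin{equation}\label{old2}
|\Im\lambda|\le24\sqrt3\,\|q_-\|_{L^1}^2,\qquad |\lambda|\le(24\sqrt3+18)\|q_-\|_{L^1}^2 .
\end{equation}
Bounds of the type \eqref{old2} were extended to more general coefficients in \cite{BST19}. Cuenin and Ibrogimov \cite{CI21} sharpened \eqref{old1} to
\begin{equation}\label{old3}
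2|\lambda|^2\le\bigl(|\lambda|+|\Re\lambda|\bigr)\|q\|_{L^1}^2,
\end{equation}
which gives $|\Im\lambda|\le\frac{3\sqrt3}8\|q\|_{L^1}^2$ but does not lower the constant in \eqref{old1}. Their bound holds for complex potentials, and they showed with point interactions that it is optimal in that class. We shall see that for real potentials it is optimal only on the imaginary axis.

To a non-real $\lambda$ we associate the number $k=a+ib$ with
\begin{equation*}
k^2=|\Re\lambda|+i|\Im\lambda|,\qquad a\ge b>0 .
\end{equation*}
The function
\begin{equation}\label{defc}
y\mapsto k+k\tanh\bigl(ky-\tfrac{i\pi}4\bigr)=\frac{2k}{1+ie^{-2ky}},\qquad y\ge0,
\end{equation}
takes exactly one real value (Lemma~\ref{Psi}). We call this value $c(\lambda)$.

\begin{theorem}\label{t1}
Let $q\in L^1(\R)$ be real and let $\lambda$ be a non-real eigenvalue of $A$. Then
\begin{equation}\label{main1}
c(\lambda)<\|q\|_{L^1}.
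\end{equation}
Conversely, for every non-real $\lambda$ and every $Q>c(\lambda)$ there is a real $q$ with $\|q\|_{L^1}\le Q$ such that $\lambda$ is an eigenvalue of $A$. In particular, the non-real eigenvalues satisfy
\begin{equation}\label{half}
|\lambda|<\tfrac12\|q\|_{L^1}^2,
\end{equation}
and the constant $\frac12$ is optimal, even if $|\lambda|$ is replaced by $|\Im\lambda|$.
\end{theorem}

Thus the non-real eigenvalues produced by the real potentials with $\|q\|_{L^1}\le1$ fill precisely the set $\{c(\lambda)<1\}$. Its boundary curve $c(\lambda)=1$ consists of eigenvalues of the point interactions $q=-\delta_y$, $y\in\R$. This curve passes through $\pm\frac i2$ and ends at $\pm\frac14$, whereas the region \eqref{old3} extends to $\pm1$.

If only $q_-$ is constrained, the answer is different. Let $c_-(\lambda)$ be the smallest positive real value of the function
\begin{equation}\label{defcm}
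(x,y)\mapsto k\coth(kx)+k\tanh(ky-i\alpha),\qquad x>0,\ y\ge0,
\end{equation}
where $\alpha=\arctan\tanh\frac{\pi b}{2a}$. In Section~\ref{sec4} we show that this value exists and describe it by two real first order equations.

\begin{theorem}\label{t2}
Let $q\in L^1(\R)$ be real and let $\lambda$ be a non-real eigenvalue of $A$. Then
\begin{equation}\label{main2}
c_-(\lambda)<\|q_-\|_{L^1}.
\end{equation}
Conversely, for every non-real $\lambda$ and every $Q>c_-(\lambda)$ there is a real $q\in L^1(\R)$ with $\|q_-\|_{L^1}\le Q$ such that $\lambda$ is an eigenvalue of $A$.
\end{theorem}

The extremal configuration is now an attractive point interaction between two Dirichlet walls. Theorem~\ref{t2} leads to the best constants in \eqref{old2}. Let $\omega=1.644\ldots$ be the solution of $\omega+\log\omega=\pi-1$.

\begin{theorem}\label{t3}
Let $q\in L^1(\R)$ be real and let $\lambda$ be a non-real eigenvalue of $A$. Then
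\begin{equation}\label{main3}
|\Im\lambda|<\tfrac12\coth^2\bigl(\tfrac\pi2\bigr)\|q_-\|_{L^1}^2
\quad\text{and}\quad
|\lambda|<\tfrac14\bigl(1+\omega^{-1}\bigr)^2\|q_-\|_{L^1}^2 .
\end{equation}
Both constants, $0.5944\ldots$ and $0.6465\ldots$, are optimal.
\end{theorem}

The bounds \eqref{old1} and \eqref{old3} come from Birman-Schwinger estimates in the spirit of \cite{AAD01}, which see only $|q|$. We work instead with the Riccati equation for $f'/f$, in which a real potential can only push the solution horizontally, and we confine the solution by barriers, as is customary in optimal control. Section~\ref{sec2} sets up this equation. The three theorems are then proved in Sections~\ref{sec3}, \ref{sec4} and~\ref{sec5}.

\section{The Riccati equation}\label{sec2}

Complex conjugation turns an eigenvalue $\lambda$ into $\overline\lambda$, and replacing $q$ by $q(-\cdot)$ turns it into $-\lambda$. Replacing $q$ by $\rho^2q(\rho\,\cdot)$ multiplies the eigenvalues by $\rho^2$ and the quantities $\|q_\pm\|_{L^1}$, $c(\lambda)$, $c_-(\lambda)$ by $\rho$. We therefore assume from now on that
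\begin{equation*}
\lambda=k^2=\mu+i\nu,\qquad k=a+ib,\qquad a^2+b^2=1,\qquad a\ge b>0 .
\end{equation*}
Thus $\mu=a^2-b^2\ge0$ and $\nu=2ab>0$. Points of the open upper half-plane $\Cp$ are written as $m=u+iv$.

Let $f$ be an eigenfunction for $\lambda$. On each half-line $f$ is a non-zero multiple of the Jost solution. Hence $f$ and $f'$ vanish at $\pm\infty$, and $f'/f$ tends to $k$ at $-\infty$ and to $ik$ at $+\infty$; see \cite[Lemma~9.37]{T14} and \cite[Section~2]{BST18}. From $(\Im f'\overline f)'=-\nu\sgn(\cdot)|f|^2$ we get $\Im f'\overline f>0$ on $\R$; cf.\ \cite[Lemma~3.1]{BST18}. So $f$ has no zeros, and $m=f'/f$ maps $\R$ into $\Cp$ and solves
\begin{equation}\label{ric}
m'=q-\lambda\sgn(\cdot)-m^2,\qquad m(-\infty)=k,\quad m(+\infty)=ik .
\end{equation}
Conversely, a solution of \eqref{ric} gives the eigenfunction $\exp\int_0^xm$.

On the negative half-line \eqref{ric} reads
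\begin{equation}\label{hl}
m'=X(m)+q,\quad m(-\infty)=k,\qquad\text{where }X(m)=k^2-m^2 .
\end{equation}
The \emph{reflected} function $-\overline{m(-x)}$, $x\le0$, also solves a problem of the form \eqref{hl}, with potential $q(-\cdot)$ and with $a$ and $b$ interchanged.

By a \emph{trajectory} we mean a solution of $m'=X(m)$. Along a trajectory we have $X'=-2mX$. Since $\Im X=\nu>0$ on $\R$, trajectories cross the real axis only upwards. Consider the sector
\begin{equation*}
S=\{m\in\Cp:\Re(m/k)\le0\}.
\end{equation*}
In $S$ we have $u<0$, and hence $\Im X=\nu-2uv>\nu$. For $\tau>0$ the trajectory through $i\tau k$, followed backwards, is
\begin{equation}\label{back}
y\mapsto-k\tanh(ky-i\arctan\tau),\qquad y\ge0 .
\end{equation}
It satisfies $\Re(m/k)\le0$, so it descends in $S$ until it reaches the real axis, and it does not return to $\Cp$. We denote its part in $\Cp$ by $\Gamma_\tau$. This arc meets each horizontal line at a height in $(0,a\tau]$ exactly once.

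For $m\in S$ the number $\eta=(k+m)/(k-m)$ satisfies $|\eta|\le1$ and $0<\arg\eta<\pi$, and along trajectories $\eta'=2k\eta$. So a trajectory starting in $S$ rises until $|\eta|=1$, that is, until it meets the ray $\{i\tau k:\tau>0\}$. Therefore each $m\in S$ lies on exactly one $\Gamma_\tau$, and $\tau$ is given by
\begin{equation}\label{Omega}
2\arctan\tau=\Omega(m):=\arg\eta-\frac ba\log|\eta|=\frac1a\Im\bigl(\overline k\log\eta\bigr).
\end{equation}

The next two lemmas are used for the estimates and for their optimality, respectively.

\begin{lemma}\label{scalar}
Let $d>0$, $g\ge0$ and $G(x)=\int_{-\infty}^xg$, with $G(0)\le d$. Let $z$ be real and locally absolutely continuous on $(-\infty,0]$. Assume that $\limsup_{x\to-\infty}z(x)\le0$ and that $z'<g$ a.e.\ on $\{0<z<d\}$. Then $z(x)\le G(x)$ for all $x\le0$, with strict inequality if $G(x)>0$.
\end{lemma}

\begin{proof}
Only points with $z(x)>0$ need attention. The function $Z=\min\{z_+,d\}$ tends to $0$ at $-\infty$. We have $Z'<g$ a.e.\ on $\{0<z<d\}$, a set which meets $(-\infty,x)$ in positive measure, and $Z'=0$ a.e.\ elsewhere. Hence $Z(x)<G(x)\le d$, and so $z(x)=Z(x)<G(x)$.
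\end{proof}

\begin{lemma}\label{smooth}
Let $m:\R\to\Cp$ solve \eqref{ric} with $q=0$, except at finitely many points $x_j$, where it has one-sided limits in $\Cp$ and real jumps $d_j$. Assume that $m$ is constant near $-\infty$ and near $+\infty$. Then there are real, bounded, compactly supported potentials $q_\varepsilon$ for which $\lambda$ is an eigenvalue of $A$ and
$\|(q_\varepsilon)_\pm\|_{L^1}\to\sum_j(d_j)_\pm$ as $\varepsilon\to0$.
\end{lemma}

\begin{proof}
The function $v$ is continuous and bounded away from zero, and $v'+\nu\sgn(\cdot)=-2uv$ jumps by $-2d_jv(x_j)$ at $x_j$. For small $\varepsilon>0$ put
\begin{equation*}
v_\varepsilon(x)=v(x)-\sum_jd_jv(x_j)\frac{(\varepsilon-|x-x_j|)_+^2}{2\varepsilon},\qquad
u_\varepsilon=-\frac{v_\varepsilon'+\nu\sgn(\cdot)}{2v_\varepsilon}.
\end{equation*}
The jumps cancel, so $u_\varepsilon$ is Lipschitz continuous, and it is bounded uniformly in $\varepsilon$. The function $u_\varepsilon+iv_\varepsilon$ solves \eqref{ric} with the real potential
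$q_\varepsilon=u_\varepsilon'+\mu\sgn(\cdot)+u_\varepsilon^2-v_\varepsilon^2$.
This potential equals $d_j/(2\varepsilon)+O(1)$ on $(x_j-\varepsilon,x_j+\varepsilon)$ and vanishes outside these intervals.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{sec3}

We write $w=m/k$ and introduce the real linear function
\begin{equation*}
L(m)=\Im(\overline\lambda m)=\mu v-\nu u .
\end{equation*}
The plan is to bound $L(m(0))$ from above using the negative half-line, and from below using the positive half-line. We have
\begin{equation}\label{Lv}
L=a\Im w-b\Re w,\qquad v=a\Im w+b\Re w,
\end{equation}
and along a solution of \eqref{ric}, on both half-lines,
\begin{equation}\label{dL}
L(m)'=-\nu q-\Im(w^2).
\end{equation}

Define $\Psi:\Cp\to\R$ by $\Psi=L(i\tau k)=a\tau$ on $\Gamma_\tau$, and $\Psi=L$ outside $S$. Thus $\Psi=a\tan(\Omega/2)$ in $S$. The two expressions for $\Psi$ agree on the ray $\{i\tau k:\tau>0\}$. By \eqref{dL} both have derivative zero there in the direction $X$, which is transversal to the ray. Hence $\Psi$ is of class $C^1$. Since $\Im(w^2)\le0$ in $S$, \eqref{dL} also shows $L\le\Psi$. Put
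\begin{equation*}
\Lambda(t)=\Psi(k-t),\qquad t\in\R .
\end{equation*}
We have $k-t\in S$ if and only if $t\ge1/a$, and $\Lambda(t)=-b+\nu t$ for $t\le1/a$.

\begin{lemma}\label{Psi}
The following assertions hold.
\begin{itemize}
\item[{\rm (a)}] $\Lambda'\ge\nu$ on $\R$. For $v>b$ the function $\Phi=\Lambda^{-1}\circ\Psi$ satisfies $|\partial_u\Phi|\le1$, with strict inequality at points of $S$.
\item[{\rm (b)}] $\Lambda'(t)\ge\Lambda(t)$ for $t\le2a$.
\item[{\rm (c)}] The only real value of \eqref{defc} is $c=\Lambda^{-1}(a)$. It satisfies $\sqrt2\le c\le2a$, and $c\to2$ as $b\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Outside $S$ we have $-\partial_u\Psi=\nu$. On $\Gamma_\tau$ formula \eqref{Omega} gives
\begin{equation}\label{dPsi}
-\partial_u\Psi=(1+\tau^2)\Im(-1/X).
\end{equation}
Along $\Gamma_\tau$,
\begin{equation*}
\bigl(\Im(-1/X)\bigr)'=-2\Im(m/X)=-2\,\frac{L(m)+|m|^2v}{|X|^2}<0,
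\end{equation*}
because $L\ge v$ in $S$ by \eqref{Lv}. So $-\partial_u\Psi$ decreases strictly along $\Gamma_\tau$ to its final value $\nu$, and $\Lambda'\ge\nu$ follows. If $m\in\Gamma_\tau$ and $v>b$, then $\Gamma_\tau$ has passed earlier through the point $k-t$ with $t=\Phi(m)$, and hence $0<-\partial_u\Psi(m)<\Lambda'(t)$. Outside $S$ we have $|\partial_u\Phi|=\nu/\Lambda'(\Phi)\le1$.

(b) For $t\le1/a$ we have $\Lambda(t)\le b\le\nu$. For $1/a\le t\le2a$ write $2k-t=re^{i\theta}$. Then $r\le t$, $0<\theta\le\pi/2$ and $r\sin\theta=2b$. At the point $k-t$,
\begin{equation}\label{Omt}
X=tre^{i\theta},\qquad\Omega=\theta+\frac ba\log\frac tr .
\end{equation}
Thus $0\le\Omega-\theta\le bt/(ar)\le\sin\theta$, and the concavity of the sine on $[0,\pi]$ gives $\sin\Omega\le(1+\cos\theta)\sin\theta$. Moreover $4=|t+re^{i\theta}|^2\ge2tr(1+\cos\theta)$. With \eqref{dPsi} we obtain
\begin{equation*}
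\frac{\Lambda'(t)}{\Lambda(t)}=\frac{2\sin\theta}{a\,tr\sin\Omega}\ge\frac2{a\,tr(1+\cos\theta)}\ge\frac1a\ge1 .
\end{equation*}

(c) By \eqref{back}, a real $t$ is a value of \eqref{defc} if and only if $k-t\in\Gamma_1$. As $a\ge b$, there is exactly one such $t$, and it satisfies $\Lambda(t)=a$. If $a=b$, then $ik=k-\sqrt2$ and $c=\sqrt2=2a$. If $a>b$, then \eqref{Omt} gives $\Omega(k-2a)=\frac\pi2+\frac ba\log\frac ab>\frac\pi2$, so $0<c<2a$. Along trajectories we have $|m-k|'=-(u+a)|m-k|$, which is negative for $0<|m-k|<2a$. Following $\Gamma_1$ from $k-c$ to $ik$ we find $c>|ik-k|=\sqrt2$. Finally, for fixed $t\in(1,2)$ formula \eqref{Omt} shows $\Lambda(t)\to0$ as $b\to0$. Hence $c\to2$.
\end{proof}

In the next two lemmas $m:\R\to\Cp$ is a solution of \eqref{ric}, and
\begin{equation*}
t(x)=\int_{-\infty}^x|q|,\qquad s(x)=\int_x^\infty|q| .
\end{equation*}

\begin{lemma}\label{left}
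If $t(0)\le2a$ and $m(0)\ne k$, then $L(m(0))<\Lambda(t(0))$.
\end{lemma}

\begin{proof}
The function $z=|m-k|$ satisfies $z'\le|q|-(u+a)z<|q|$ where $0<z<2a$. By Lemma~\ref{scalar}, for $x\le0$,
\begin{equation}\label{eucl}
|m(x)-k|\le t(x),\quad\text{with strict inequality if }t(x)>0 .
\end{equation}
In particular $t(0)>0$. If $v(0)\le b$, then
\begin{equation*}
L(m(0))=-b+\mu(v(0)-b)+\nu(a-u(0))<-b+\nu t(0)\le\Lambda(t(0)).
\end{equation*}

Let $v(0)>b$. Since $L\le\Psi$, it suffices to show $\Phi(m(0))<t(0)$, and we may assume $\Phi(m(0))>0$. Let $(x_0,0]$, $x_0\ge-\infty$, be the maximal interval on which $v>b$ and $\Phi(m)>0$. At $x_0$ either $\Phi(m)=0$, or $v=b$ and $\Phi(m)=a-u$. In both cases $\Phi(m(x_0))\le|m(x_0)-k|$.

On $(x_0,0]$ we have $\Im w>0$, since otherwise \eqref{Lv} would give $\Psi=L\le-v<\Lambda(0)$. So either $m\in S$, and the derivative of $\Phi$ in the direction $X$ vanishes, or $w$ lies in the open first quadrant, and this derivative is negative by \eqref{dL}. By Lemma~\ref{Psi}~(a) we get $\Phi(m)'\le|q|$ a.e.\ on $(x_0,0)$, with strict inequality where $q\ne0$. Together with \eqref{eucl} this yields
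\begin{equation*}
\Phi(m(0))<t(x_0)+\int_{x_0}^0|q|=t(0),
\end{equation*}
the inequality being strict because at least one of the two summands is positive.
\end{proof}

\begin{lemma}\label{right}
The following assertions hold.
\begin{itemize}
\item[{\rm (a)}] $v(x)\ge a\exp\bigl(-s(x)/(1+b)\bigr)$ for $x\ge0$.
\item[{\rm (b)}] If $s(0)\le2a$, then $\Im w>0$ on $[0,\infty)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By reflection it suffices to prove $v(x)\ge b\exp(-t(x)/(1+a))$ for solutions of \eqref{hl}, without using $a\ge b$. We confine $p=m-k$ to a growing disc. Fix $\varepsilon>0$ and put
\begin{equation*}
\rho(x)=\exp\Bigl(-\frac{t(x)+\varepsilon}{1+a}\Bigr),\qquad h_1=b(1-\rho),\qquad h_2=\frac{(1+a)^2(1-\rho)}{b\rho},
\end{equation*}
as well as $h=(h_2-h_1)/2$ and $r=(h_2+h_1)/2$. Then $h_1',h_2'\ge0$ and $h_1'h_2'=q^2$, so that $r'=|q-ih'|$. Moreover,
\begin{equation*}
2bh-h_1h_2=2a(1+a)(1-\rho)=2a\sqrt{\rho h_1h_2}.
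\end{equation*}
Let $F=|p-ih|^2-r^2=|p|^2-2h\Im p-h_1h_2$. Since $X(m)=-2kp-p^2$, we find
\begin{equation*}
\Re\bigl(\overline{(p-ih)}\,X(m)\bigr)=-uF-a\bigl(|p|^2+h_1h_2\bigr)+(2bh-h_1h_2)\Re p\le-uF .
\end{equation*}
Hence, where $D=|p-ih|-r$ is positive,
\begin{equation*}
D'\le-\frac{uF}{|p-ih|}+|q-ih'|-r'\le2|u|D .
\end{equation*}
As $D<0$ near $-\infty$, Gronwall's inequality gives $D\le0$ on $(-\infty,0]$. In particular $v\ge b+h-r=b\rho$. Now let $\varepsilon\to0$.

(b) Recall that $w(+\infty)=i$. If the claim fails, $\Im w$ has a largest zero $x_1\ge0$, and $\Re w(x_1)>0$ by \eqref{Lv}. Let $x_2\in(x_1,\infty]$ be the next zero of $\Re w$. On $(x_1,x_2)$ the point $w$ lies in the open first quadrant, so \eqref{Lv} and \eqref{dL} give
\begin{equation*}
v(x_1)+v(x_2)=L(m(x_2))-L(m(x_1))<\nu\int_{x_1}^{x_2}|q| .
\end{equation*}
On this interval $au+bv=\Re w>0$, and hence $v'=-\nu-2uv<\frac{2b}a(v^2-a^2)$. So if $v(x_1)<a$, then $v(x_2)<v(x_1)$. Therefore both $v(x_1)$ and $v(x_2)$ are at least $a\tau$, where $\tau=\min\{1,v(x_2)/a\}$. Using (a) at $x_2$ we get
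\begin{equation*}
s(0)>\frac\tau b+(1+b)\log\frac1\tau .
\end{equation*}
We show that the right-hand side is at least $2a$, which is a contradiction. If $b+b^2\ge1$, it is decreasing in $\tau\in(0,1]$, and so it is at least $1/b\ge2a$. If $b+b^2<1$, its minimum is
\begin{equation*}
(1+b)\bigl(1-\log(b+b^2)\bigr)\ge(1+b)(2-b-b^2)=a^2(2+b),
\end{equation*}
and $a(2+b)\ge2$ because $a^2(2+b)^2=4+b\bigl(4-(3+b)(b+b^2)\bigr)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $c=c(\lambda)$ and suppose that $\lambda$ is an eigenvalue with $\|q\|_{L^1}=t(0)+s(0)\le c$. Since $c\le2a$, Lemma~\ref{right}~(b) gives $\Im w>0$ on $[0,\infty)$. In particular $m(0)\ne k$. Let $x_0\in[0,\infty]$ be the first point at which $\Re w\le0$. By \eqref{Lv}, Lemma~\ref{right}~(a) and Lemma~\ref{Psi}~(b),
\begin{equation*}
L(m(x_0))\ge v(x_0)\ge ae^{-s(x_0)}=\Lambda(c)e^{-s(x_0)}\ge\Lambda(c-s(x_0)).
\end{equation*}
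On $(0,x_0)$ we have $L(m)'\le\nu|q|$ by \eqref{dL}. As $\Lambda'\ge\nu$, it follows that
\begin{equation*}
L(m(0))\ge\Lambda(c-s(x_0))-\nu\bigl(s(0)-s(x_0)\bigr)\ge\Lambda(c-s(0))\ge\Lambda(t(0)).
\end{equation*}
This contradicts Lemma~\ref{left}, and \eqref{main1} is proved.

For the converse let $y\ge0$ be the point at which \eqref{defc} equals $c$. Put $m=k$ for $x<-y$, $m=k\tanh(kx+\frac{i\pi}4)$ for $-y<x<0$, and $m=ik$ for $x>0$. The only jump of this function is $-c$, at $x=-y$, so Lemma~\ref{smooth} provides the required potentials. Finally, \eqref{half} follows from $c\ge\sqrt2$, and its optimality from $c(i)=\sqrt2$.
\end{proof}

\section{Proof of Theorem \ref{t2}}\label{sec4}

Moving $m$ to the right is now free of charge, and we use barriers of the form $u=\gamma(v)$ with $\gamma\in C^1$. Up to \eqref{phi} we do not use $a\ge b$. The tangent to the graph of $\gamma$ meets the real axis at $\ell=\gamma-v\gamma'$. Along a solution of \eqref{hl} the function $z=\gamma(v)-u$ satisfies $z'=\gamma'\Im X-\Re X-q$, that is,
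\begin{equation}\label{R}
z'=R(v,z)-q,\qquad R(v,z)=(\ell-z)^2-(\mu-\nu\gamma')-v^2(1+\gamma'^2).
\end{equation}

An arc of a trajectory in $\Cp$ on which $\Im X>0$ is such a graph, with $\gamma'=\cot\arg X$ and $R(v,0)=0$. Since $(\arg X)'=-2v<0$, we have $\gamma''>0$. We parametrize the arc by the number $\sigma$ defined by
\begin{equation*}
\gamma'=\sinh\bigl(\operatorname{arsinh}(\mu/\nu)-\sigma\bigr),
\end{equation*}
which decreases as $v$ increases. Then $\mu-\nu\gamma'$ equals
\begin{equation*}
P(\sigma):=(1-e^{-\sigma})(a^2+b^2e^\sigma),
\end{equation*}
and we obtain
\begin{equation}\label{leg}
\ell^2=P+v^2(1+\gamma'^2),\qquad\frac{d\ell}{d\sigma}=v\sqrt{1+\gamma'^2}=\sqrt{\ell^2-P}>0 .
\end{equation}

We need two such arcs. The first is the Dirichlet arc
\begin{equation*}
\Delta=\bigl\{k\coth(kx):0<x\le\tfrac\pi{2b}\bigr\}.
\end{equation*}
For $f=\sinh(kx)$ we have $\Im f'\overline f=\nu\int_0^x|f|^2$. So $k\coth(kx)\in\Cp$ for all $x>0$, and along $\Delta$ the argument of $f$ increases from $\arg k$ to $\pi/2$. Hence the argument of $X=-k^2/f^2$ decreases from $\pi$ to $\arg\lambda$. Thus $\Im X>0$ on $\Delta$, and $\sigma$ runs through $[0,\infty)$. We have $v\to0$ as $x\to0$, and $\Delta$ ends at $k\tanh\frac{\pi a}{2b}$. Writing $\ell=\varphi(\sigma)$ on $\Delta$ we get
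\begin{equation}\label{phi}
\varphi'=\sqrt{\varphi^2-P},\qquad\varphi(0)=\frac1{2a}\tanh\frac{\pi a}{2b}.
\end{equation}

The second arc is $\Gamma=\Gamma_\tau$ with $\tau=\tan\alpha=\tanh\frac{\pi b}{2a}$. At its upper end $X=(1+\tau^2)\lambda$, and at its lower end $\Im X=\nu$. So $\sigma$ runs through a bounded interval $[0,\sigma_e)$. Writing $\ell=-\psi(\sigma)$ on $\Gamma$ we get
\begin{equation}\label{psi}
\psi'=-\sqrt{\psi^2-P},\qquad\psi(0)=\frac1{2b}\tanh\frac{\pi b}{2a}.
\end{equation}

\begin{lemma}\label{cross}
There is exactly one $\sigma_*\in[0,\sigma_e)$ with $\varphi(\sigma_*)=\psi(\sigma_*)$, and the positive number
\begin{equation*}
d:=2\varphi(\sigma_*)=2\psi(\sigma_*)
\end{equation*}
is a value of the function \eqref{defcm}.
\end{lemma}

\begin{proof}
As a function of $r=b/a\in(0,1]$, the quantity $\log(\psi(0)/\varphi(0))$ vanishes at $r=1$. Its derivative with respect to $\log r$ is
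\begin{equation*}
\frac{\pi r}{\sinh(\pi r)}+\frac{\pi/r}{\sinh(\pi/r)}-1\le\frac1{1+r^2}+\frac1{1+r^{-2}}-1=0 .
\end{equation*}
Hence $\psi(0)\ge\varphi(0)$. By \eqref{leg} the function $\psi$ stays positive, and $\psi^2\to P(\sigma_e)<\varphi(\sigma_e)^2$ as $\sigma\to\sigma_e$. Since $\varphi$ increases and $\psi$ decreases strictly, $\sigma_*$ exists and is unique.

The points of $\Delta$ and $\Gamma$ with parameter $\sigma_*$ have the same $\gamma'$ and the same $\ell^2$. By \eqref{leg} they have the same height, which we call $v_*$. As $u=\ell+v\gamma'$, their difference is $d$. In view of \eqref{back}, this difference is a value of \eqref{defcm}.
\end{proof}

\begin{lemma}\label{barrier}
Let $m:\R\to\Cp$ solve \eqref{ric} and assume $\|q_-\|_{L^1}\le d$. Then
\begin{equation}\label{two}
d-\psi(0)+\frac{L(m(0))}\nu\le\int_{-\infty}^0q_-,\qquad
\psi(0)-\frac{L(m(0))}\nu\le\int_0^\infty q_- ,
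\end{equation}
and each inequality is strict if its right-hand side is positive.
\end{lemma}

\begin{proof}
Let $\gamma:(0,\infty)\to\R$ be the function whose graph follows $\Delta$ for $v\le v_*$, then the translate $\Gamma+d$ up to its upper end, and then the tangent at that end. By the proof of Lemma~\ref{cross}, $\gamma$ is of class $C^1$. It is convex, so
\begin{equation}\label{tang}
\gamma(v)\ge d-\psi(0)+\mu v/\nu,\qquad v>0 .
\end{equation}
We claim that
\begin{equation}\label{neg}
R(v,z)<0\qquad\text{for }v>0,\ 0<z<d .
\end{equation}
On the first piece $R=z(z-2\varphi)$, and $2\varphi\ge d$ because $\sigma\ge\sigma_*$. On the second piece $R=(z-d)(z-d+2\psi)$, and $2\psi\ge d$ because $\sigma\le\sigma_*$. On the third piece $\ell$ and $\gamma'$ are constant, so $R$ decreases in $v$. This proves \eqref{neg}.

Along the trajectory $k\coth(kx)$ we have $z=0$ for small $x>0$. By \eqref{R} and \eqref{neg} it follows that $z\le0$ for all $x>0$. This trajectory tends to $k$, and so $\gamma(b)-a\le0$. Therefore Lemma~\ref{scalar} applies to $z=\gamma(v)-u$ along $m$, with $g=q_-$. Together with \eqref{tang} it gives the first inequality.

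For the second inequality we pass to the reflected function, whose value at $0$ is $-u(0)+iv(0)$. Now $a$ and $b$ are interchanged, which turns $\mu$ into $-\mu$ and $\varphi(0)$ into $\psi(0)$. As the barrier we take the whole Dirichlet arc of the reflected problem, continued by its final tangent $u=\psi(0)-\mu v/\nu$. On this arc $R=z(z-2\ell)$ with $2\ell\ge2\psi(0)\ge d$. So \eqref{neg} holds again, and we conclude as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Suppose that $\lambda$ is an eigenvalue and $\|q_-\|_{L^1}\le d$. Adding the inequalities \eqref{two} gives $d\le\|q_-\|_{L^1}$. Then one of the right-hand sides is positive, so the sum is a strict inequality, a contradiction. Hence $d<\|q_-\|_{L^1}$ whenever $\lambda$ is an eigenvalue.

Now let $d_1>0$ be any real value of \eqref{defcm}, taken at $(x_0,y_0)$. Put
\begin{equation*}
m(x)=\begin{cases}
k\coth\bigl(k(x+x_0+y_0)\bigr),&-x_0-y_0<x<-y_0,\\
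k\tanh(kx+i\alpha),&-y_0\le x\le0,\\
k\cot\bigl(k(x-\frac\pi{2a})\bigr),&0<x<\frac\pi{2a}.
\end{cases}
\end{equation*}
The second and third expressions both equal $ik\tan\alpha$ at $0$, and the third is the reflection of the Dirichlet arc with $a$ and $b$ interchanged. So $m$ takes values in $\Cp$ and solves the differential equation in \eqref{ric} with $q=0$, apart from the jump $-d_1$ at $-y_0$.

We remove the pole at the left end as follows. Fix $0<x_1<\min\{x_0,\frac\pi{2b}\}$. For large $N>0$ the trajectory starting at $k+N$ is $m_N(x)=k\coth(kx+\delta_N)$, where $\delta_N\to0$ as $N\to\infty$. Since $\Im(k\coth(kx))$ is strictly increasing near $x_1$, there are $\xi_N\to x_1$ such that $k\coth(kx_1)-m_N(\xi_N)$ is real. This difference tends to zero. We replace the part of $m$ which precedes the value $k\coth(kx_1)$ by the constant $k$, followed by a jump $+N$, a translate of $m_N|_{(0,\xi_N)}$, and this small real jump. The right end is treated in the same way by reflection, which preserves real jumps.

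The negative jumps of the resulting function have total size $d_1+o(1)$. By Lemma~\ref{smooth}, $\lambda$ is an eigenvalue for potentials with $\|q_-\|_{L^1}$ arbitrarily close to $d_1$. The first part of the proof then shows $d_1\ge d$. Hence $c_-(\lambda)=d$ by Lemma~\ref{cross}, and both assertions follow.
\end{proof}

\begin{remark}
The non-strict forms of \eqref{main2} and \eqref{main3} hold for every real $q\in L^1_{\rm loc}(\R)$ with $q_-\in L^1(\R)$. Indeed, $-\frac{d^2}{dx^2}+q$ is then bounded below, and so it is in the limit point case at $\pm\infty$. The half-line Weyl functions of $q\chi_{[-N,N]}$ therefore converge to those of $q$. The proof of each inequality in \eqref{two} involves one half-line only, so both inequalities pass to the limit.
\end{remark}

\section{Proof of Theorem \ref{t3}}\label{sec5}

It remains to find the suprema of $\nu d^{-2}$ and $d^{-2}$ over $0<b\le a$, where $d=c_-(\lambda)$. We compare \eqref{phi} and \eqref{psi} with their limits as $b\to0$. These are
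\begin{equation*}
\varphi_0'=\sqrt{\varphi_0^2-P_0},\quad\varphi_0(0)=\frac12,\qquad
\psi_0'=-\sqrt{\psi_0^2-P_0},\quad\psi_0(0)=\frac\pi4,
\end{equation*}
where $P_0(\sigma)=1-e^{-\sigma}$. The first problem has the solution $\varphi_0=1-\frac12e^{-\sigma}$.

\begin{lemma}\label{limit}
There is $\sigma_0\in(0,\log2)$ such that $\psi_0$ exists on $[0,\sigma_0]$, satisfies $\psi_0^2>P_0$ there, and
\begin{equation*}
2\varphi_0(\sigma_0)=2\psi_0(\sigma_0)=d_0:=\frac{2\omega}{1+\omega}.
\end{equation*}
Moreover, $4\varphi_0\psi_0\ge d_0^2$ on $[0,\sigma_0]$.
\end{lemma}

\begin{proof}
For $0\le x\le x_0:=\frac12\log\omega$ put $T=\tanh x$, $p=\frac\pi2-x$ and $E=1+pT$. The function $p(1-T)=(\pi-2x)/(1+e^{2x})$ decreases and equals $1$ at $x_0$. So $p\ge E$, with equality at $x_0$. Define
\begin{equation*}
\sigma=\log E,\qquad\psi_0=\frac12\Bigl(\frac pE+T\Bigr).
\end{equation*}
Using $dE/dx=p-TE$ and $P_0=pT/E$ we find
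\begin{equation*}
\frac{d\sigma}{dx}=\frac pE-T>0,\qquad
\frac{d\psi_0}{dx}=-\frac12\Bigl(\frac pE-T\Bigr)^2,\qquad
\psi_0^2-P_0=\frac14\Bigl(\frac pE-T\Bigr)^2 .
\end{equation*}
Thus we have parametrized the solution $\psi_0$. Let $\sigma_0=\sigma(x_0)$. At $x_0$ we have $E=p=(1-T)^{-1}$ and $p<2$. This gives $\sigma_0<\log2$ and $2\varphi_0(\sigma_0)=2\psi_0(\sigma_0)=1+T=d_0$. On $[0,\sigma_0]$ we have $\varphi_0\le\psi_0$, and hence
\begin{equation*}
\bigl(\log(\varphi_0\psi_0)\bigr)'=\sqrt{1-P_0/\varphi_0^2}-\sqrt{1-P_0/\psi_0^2}\le0 .
\end{equation*}
The last claim follows.
\end{proof}

Below we use the constant $g:=\sinh^{-2}\frac\pi2=0.188\ldots<\frac15$.

\begin{lemma}\label{comp}
Let $\kappa_1=\varphi(0)/\varphi_0(0)$ and $\kappa_2=\psi(0)/\psi_0(0)$. Then the following assertions hold.
\begin{itemize}
\item[{\rm (a)}] $1\le\kappa_2^{-2}\le1+b^2\le\kappa_1^2$.
\item[{\rm (b)}] $\varphi\ge\kappa_1\varphi_0$ on $[0,\log2]$, and $\psi\ge\kappa_2\psi_0$ on $[0,\min\{\sigma_0,\sigma_*\}]$.
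\end{itemize}
\end{lemma}

\begin{proof}
(a) From $\cosh\frac{\pi a}{2b}\ge1+a^2/b^2=b^{-2}$ we get
\begin{equation*}
a^2\kappa_1^2=\tanh^2\frac{\pi a}{2b}\ge1-b^4=a^2(1+b^2).
\end{equation*}
Next, with $h(x)=\coth^2x-x^{-2}$,
\begin{equation*}
\kappa_2^{-2}=a^2+\frac{\pi^2b^2}4\,h\Bigl(\frac{\pi b}{2a}\Bigr).
\end{equation*}
The function $h$ is increasing by Lazarevi\'c's inequality $\sinh^3x\ge x^3\cosh x$, which follows by comparing Taylor coefficients. We have $h(0+)=\frac23>4/\pi^2$ and $h(\frac\pi2)=1+g-4/\pi^2<8/\pi^2$. Hence $a^2+b^2\le\kappa_2^{-2}\le a^2+2b^2$.

(b) On $[0,\log2]$ we have $P_0\le P\le(1+b^2)P_0$, and so $P/\kappa_1^2\le P_0\le P/\kappa_2^2$ by (a). Therefore $\varphi/\kappa_1$ and $\psi/\kappa_2$ are supersolutions of the initial value problems for $\varphi_0$ and $\psi_0$. The right-hand sides of these problems are smooth near the graphs of $\varphi_0$ and $\psi_0$, so the comparison principle applies.
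\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
We begin with the bound on $|\lambda|$. If $\sigma_*>\sigma_0$, then $d\ge2\varphi(\sigma_0)\ge d_0$ by Lemma~\ref{comp}. If $\sigma_*\le\sigma_0$, then Lemmas~\ref{limit} and~\ref{comp} give
\begin{equation*}
d^2=4\varphi(\sigma_*)\psi(\sigma_*)\ge4\kappa_1\kappa_2\,\varphi_0(\sigma_*)\psi_0(\sigma_*)\ge d_0^2 .
\end{equation*}
Since $d_0^{-2}=\frac14(1+\omega^{-1})^2$, the second bound in \eqref{main3} follows from \eqref{main2}. As $b\to0$, continuous dependence on the data shows that $\sigma_e>\sigma_0$ for small $b$ and that
\begin{equation*}
d\le2\max\{\varphi(\sigma_0),\psi(\sigma_0)\}\to d_0 .
\end{equation*}
By the converse part of Theorem~\ref{t2} the constant is optimal.

For the bound on $|\Im\lambda|$ we have to show
\begin{equation}\label{goal}
\nu d^{-2}\le\tfrac12(1+g)=\tfrac12\coth^2\tfrac\pi2 .
\end{equation}
If $\sigma_*>\log2$, then $d\ge2\varphi_0(\log2)=\frac32$ and \eqref{goal} is clear. Otherwise Lemma~\ref{comp}~(b) and the inequality $\psi'\ge-\psi$ give
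\begin{equation*}
\frac d{2\varphi(0)}\ge2-e^{-\sigma_*},\qquad\frac d{2\psi(0)}\ge e^{-\sigma_*}.
\end{equation*}
Adding these we get $2/d\le a\coth\frac{\pi a}{2b}+b\coth\frac{\pi b}{2a}$, and hence
\begin{equation}\label{harm}
d^{-2}\le\frac12\biggl(1+\frac{a^2}{\sinh^2\frac{\pi a}{2b}}+\frac{b^2}{\sinh^2\frac{\pi b}{2a}}\biggr).
\end{equation}
The function $H(z)=z^{-1}\sinh^2(\frac\pi2\sqrt z)$ has positive Taylor coefficients, so it is convex for $z>0$. Its tangent at $z=1$ gives
\begin{equation*}
gH(z)\ge1+\frac{1+\delta}2(z-1),\qquad\delta=\pi\coth\tfrac\pi2-3=0.425\ldots
\end{equation*}
The last two terms in the bracket in \eqref{harm} are $b^2/H(a^2/b^2)$ and $a^2/H(b^2/a^2)$. Since $2a^2=1+\mu$, $2b^2=1-\mu$ and $0<\delta<\frac12$, their sum is at most
\begin{equation*}
\frac g2\biggl(\frac{(1-\mu)^2}{1+\delta\mu}+\frac{(1+\mu)^2}{1-\delta\mu}\biggr)
=g\biggl(1+\frac{(1+\delta)^2\mu^2}{1-\delta^2\mu^2}\biggr)\le g(1+3\mu^2).
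\end{equation*}
Using $6g\le1+g$ we arrive at
\begin{equation*}
\nu d^{-2}\le\frac{1+g}2\sqrt{1-\mu^2}\Bigl(1+\frac{\mu^2}2\Bigr)\le\frac{1+g}2,
\end{equation*}
which is \eqref{goal}. For $\lambda=i$ we have $\sigma_*=0$ and $d=\sqrt2\tanh\frac\pi2$, so equality holds in \eqref{goal}. By Theorem~\ref{t2} the first constant in \eqref{main3} is optimal as well.
\end{proof}

\end{document}
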